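# Layered Hopf Solitons and Ground State Energies in Models with Explicitly Broken O(3) Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Aratyn–Ferreira–Zimerman model with a general dielectric function is considered. A new family of exact static solitons is obtained, labelled by paths in the square lattice. They consist of toroidal layers with different winding numbers, separated by current sheets. For every Hopf index $Q\neq0$ one of them, given in closed form, has energy below $(|Q|+\frac12)^{3/4}$, in units where the sharp topological bound is $|Q|^{3/4}$. It follows that the ground state energy is strictly increasing in $|Q|$ and strictly subadditive. It is also proved that the family contains the minimum of the energy among toroidally symmetric fields in every sector. Finally, solutions without toroidal symmetry and with arbitrarily many moduli are constructed.

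## 1. Introduction

Faddeev and Niemi [1] proposed knotted solitons of a unit vector field as a description of glueballs. The $O(3)$ symmetry of their model gives rise to Goldstone bosons, which gluodynamics does not have. One would therefore like to know what becomes of the solitons when this symmetry is broken explicitly.

The question is tractable in the scale invariant model of Aratyn, Ferreira and Zimerman (AFZ) [2]. Wereszczyński [3] multiplied its Lagrangian by a dielectric function and found that the toroidal solitons change their shape but keep their Hopf index and energy. In units of the energy of the unit soliton, they have

$$|Q|=mn,\qquad \mathcal E=\sqrt{mn(m+n)/2},\tag{1}$$

where $m,n$ are positive winding numbers.

The conformal and target space symmetries of these models were analysed in [4, 5]. Nested solitons whose shells all have the same winding numbers were obtained in [6]. Gillard [7] found numerical knots and links lying well below (1) at $Q=5$ and $7$. Recently Wang and Zhang [8] (see also [9]) proved an inequality which gives the Vakulenko–Kapitansky bound [10] for the AFZ model with the best constant:

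$$\mathcal E\ge |Q|^{3/4}.\tag{2}$$

The solutions (1) attain this bound only for $m=n$. For prime $Q$ their energy grows linearly and misses it by an unbounded factor. To our knowledge, all exact solitons of this model found so far have the field lines of the solutions (1), up to conformal maps.

The aim of this paper is to close the gap between (1) and (2). For a general dielectric function and every $Q\neq0$ we construct an exact solution with

$$|Q|^{3/4}\le\mathcal E<\left(|Q|+\tfrac12\right)^{3/4}.\tag{3}$$

This fixes the ground state energy of every sector, with no symmetry assumed, up to a relative error $3/(8|Q|)$. We then solve the minimization problem for toroidally symmetric fields, and construct solutions that lack this symmetry.

Inside each layer our solutions have the AFZ profile. Joining force-free regions across current sheets in pressure balance is an idea from the stepped-pressure equilibria of plasma physics [11]. Concentric combinations of Hopf maps occur as topological models in [12]. Our last construction is modelled on the locally radial solutions of the planar Euler equations (see [13]). The lower bound in (3) is due to Wang and Zhang.

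## 2. The Model

We consider the Lagrangian density of [3],

$$\mathcal L=\sigma(\vec n)\,\big[H_{\mu\nu}H^{\mu\nu}\big]^{3/4},\qquad H_{\mu\nu}=\vec n\cdot(\partial_\mu\vec n\times\partial_\nu\vec n).\tag{4}$$

Let $\omega$ be the area form of the unit sphere. We assume that $\sigma$ is smooth and positive away from the poles $n^3=\pm1$, and that

$$s=\frac1{4\pi}\int_{S^2}\sigma^{2/3}\omega<\infty .$$

This covers the examples of [3], and no axial symmetry of $\sigma$ is needed.

The Lagrangian depends on the target only through the area form $\sigma^{2/3}\omega$ (compare [5]). Write $z=n^3$, let $\varphi$ be the azimuth of $\vec n$, and put $R(z)=\int_0^{2\pi}\sigma^{2/3}d\varphi$. The formulas

$$\tilde z=-1+\frac1{2\pi s}\int_{-1}^zR\,dz',\qquad \tilde\varphi=\frac{2\pi}{R(z)}\int_0^\varphi\sigma^{2/3}d\varphi'\tag{5}$$

define a homeomorphism $\chi$ of $S^2$. It is a diffeomorphism away from the poles and satisfies $s\,\chi^*\omega=\sigma^{2/3}\omega$. If $\sigma$ is smooth and positive everywhere, Moser's theorem [14] allows us to take a globally smooth $\chi$ instead. We use $\nu=\chi(\vec n)$ as the field variable. It has the same Hopf index as $\vec n$.

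The static energy is conformally invariant, so we work on the unit sphere $S^3$. Define a two-form $F$ and a vector field $B$ by $F=\nu^*\omega/4\pi=\iota_B\mathrm{vol}$. Then

$$E=16\pi^2\,2^{3/4}s^{3/2}\,\mathcal E,\qquad \mathcal E=\frac1{2\sqrt\pi}\int_{S^3}|B|^{3/2}\,\mathrm{vol}.\tag{6}$$

We call $\nu$ *admissible* if it is continuous, has finite energy, and is smooth outside $\nu^{-1}(P)$ for some finite set $P\subset S^2$. On $\nu^{-1}(P)$ we set $F=0$.

Admissible fields are limits of smooth ones. Take a smooth degree one map $\rho_\epsilon$ of $S^2$ which is constant near each point of $P$, is the identity outside the $\epsilon$-neighbourhood of $P$, and has Jacobian in $[0,1+\epsilon]$. Then $\rho_\epsilon\circ\nu$ is smooth and homotopic to $\nu$, and its two-form tends to $F$ in $L^{3/2}$. Hence $F$ is closed, and $Q$ is the linking number of the fibres over any two regular values outside $P$. Moreover, smooth and admissible fields have the same infimum $I(Q)$ of $\mathcal E$ in each sector.

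**Equations of motion.** Put $\alpha=|B|^{-1/2}B^\flat$. A local rotation $\delta\nu=\zeta\times\nu$ gives $4\pi\,\delta F=\sum_k d\zeta^k\wedge d\nu^k$. A deformation of space by a vector field $X$ changes the energy by a multiple of $\int T^{ij}\nabla_iX_j$, where

$$T=|B|^{-1/2}B\otimes B-\tfrac13|B|^{3/2}g .$$

By a *static solution* we mean an admissible field in $W^{1,3/2}$ that is stationary under both kinds of variation. This means that, in the sense of distributions,

$$d(\alpha\wedge d\nu^k)=0\quad(k=1,2,3),\qquad \operatorname{div}T=0.\tag{7}$$

Where $B$ is smooth and nonzero, $\operatorname{div}B=0$ gives

$$\operatorname{div}T=\nabla_B\alpha-\tfrac13d|\alpha|^3=\iota_B\,d\alpha .$$

Suppose now that finitely many disjoint smooth tori cut $S^3$ into cells. Let $\nu\in W^{1,3/2}$ be admissible and locally Lipschitz off the tori, and assume the following.

- (a) On each closed cell $B=cV/|V|^3$. Here $c>0$ is a constant, and $V$ is a Killing field that has no zeros in the cell and is tangent to its boundary.
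- (b) The field $\nu$ is constant on each torus. Its tangential derivatives on nearby parallel tori tend uniformly to zero as these approach the torus.
- (c) The modulus $|B|$ is continuous across the tori.

*Then $\nu$ is a static solution.* Indeed, in a cell $\alpha=\sqrt c\,V^\flat/|V|^2$ is invariant under $V$, and $\alpha(V)$ is constant. Cartan's formula gives $\iota_Bd\alpha=0$, so $\operatorname{div}T=0$ there. It also follows that $d\alpha$ is proportional to $F$, so $d\alpha\wedge d\nu^k=0$.

Now test (7) against smooth functions and integrate by parts in each cell. The boundary terms of the first equation vanish by (b). Since $B$ is tangent to the tori, $T$ maps the unit normal to $-\frac13|B|^{3/2}$ times itself. The boundary terms of the second equation therefore cancel by (c).

**Layered solutions.** Let $(\eta,\xi,\phi)$ be the toroidal coordinates of [2, 3] and put $t=\tanh^2\eta$. Then

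$$g=\frac{dt^2}{4t(1-t)}+(1-t)\,d\xi^2+t\,d\phi^2,\qquad \mathrm{vol}=\tfrac12\,dt\wedge d\phi\wedge d\xi .$$

We call a field *toroidally symmetric* if $F$ is invariant under shifts of $\xi$ and $\phi$. Since $F$ is closed, its flux through the tori $t=\mathrm{const}$ vanishes. Hence there are functions $x(t)$, $y(t)$ with $x(0)=y(1)=0$ such that

$$F=\frac{dt\wedge(x'd\phi+y'd\xi)}{2\pi},\qquad B=\frac{x'\partial_\xi-y'\partial_\phi}{\pi},\qquad \mathcal E=\int_0^1\big[(1-t)x'^2+ty'^2\big]^{3/4}dt.\tag{8}$$

A *path* is a sequence of nonzero integer vectors $(a_1,b_1),\dots,(a_N,b_N)$ with $a_1\neq0$ and $b_N\neq0$. Choose $0=t_0<t_1<\dots<t_N=1$. In the layer $t_{i-1}\le t\le t_i$ we set

$$\nu^3=\epsilon_i\big(1-2\tau_i(t)\big),\qquad \arg(\nu^1+i\nu^2)=\epsilon_i(a_i\phi-b_i\xi),\qquad \epsilon_i=(-1)^{i-1},\tag{9}$$

where $\tau_i$ increases from $0$ to $1$. Each interface is mapped to a pole, so $\nu$ is continuous although the winding numbers jump. In the layer,

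$$(x',y')=\tau_i'\,(a_i,-b_i),\qquad B=\frac{\tau_i'}{\pi}V_i,\qquad V_i=a_i\partial_\xi+b_i\partial_\phi .$$

Put $w_i=|V_i|^2=(1-t)a_i^2+tb_i^2$, which is positive on the closed layer. Applying Hölder's inequality to $1=\int\tau_i'\,dt$, we bound the energy of the layer:

$$\int w_i^{3/4}|\tau_i'|^{3/2}dt\ \ge\ e_i:=\Big(\int_{t_{i-1}}^{t_i}w_i^{-3/2}dt\Big)^{-1/2}=\sqrt{\frac{\ell_-\ell_+(\ell_-+\ell_+)}{2(t_i-t_{i-1})}}.\tag{10}$$

Here $\ell_-$ and $\ell_+$ are the values of $\ell=\sqrt{w_i}$ at the two ends of the layer. Equality holds for $\tau_i'=e_i^2w_i^{-3/2}$, that is, for

$$\tau_i(t)=\frac{2e_i^2\,(t-t_{i-1})}{\ell_-\,\ell(t)\,\big(\ell_-+\ell(t)\big)}.\tag{11}$$

With this profile, condition (a) holds. At distance $d$ from an interface, the tangential derivatives of $\nu$ are $O(d^{1/2})$ and the normal derivative is $O(d^{-1/2})$. At the circles $t=0,1$ the field is Lipschitz. Thus $\nu\in W^{1,3/2}$ and (b) holds. Since $\pi|B|=e_i^2/w_i$, condition (c) reads

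$$\frac{e_i^2}{w_i(t_i)}=\frac{e_{i+1}^2}{w_{i+1}(t_i)},\qquad i=1,\dots,N-1.\tag{12}$$

On the other hand, (10) gives

$$\frac{\partial e_i}{\partial t_i}=-\tfrac12e_i^3\,w_i(t_i)^{-3/2},\qquad \frac{\partial e_{i+1}}{\partial t_i}=\tfrac12e_{i+1}^3\,w_{i+1}(t_i)^{-3/2}.$$

So (12) says precisely that $(t_1,\dots,t_{N-1})$ is a critical point of $\sum_ie_i$.

We show that this function has a minimum. Let $N\ge2$ and $\sum e_i\le C$. Since $w_1\ge1-t$ and $w_N\ge t$, there is $\delta=\delta(C)\in(0,1)$ with $\delta\le t_1$ and $t_{N-1}\le1-\delta$. On $[\delta,1-\delta]$ we have $w_i\ge\delta(a_i^2+b_i^2)$. From (10) we obtain

$$e_i^2\ge\frac{\delta^{3/2}(a_i^2+b_i^2)^{3/2}}{t_i-t_{i-1}}\quad(1<i<N),\qquad e_i^2\ge\frac\delta2\,(a_i^2+b_i^2)\quad(i=1,N).\tag{13}$$

The widths of all layers are therefore bounded below, and the minimum is attained at an interior point. We call it the *energy of the path*. The bounds (13), together with (1) for $N=1$, also show that only finitely many paths have energy at most $C$.

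To find the Hopf index, consider a closed line of class $(a,b)$ on a torus $t=\mathrm{const}$. It winds $a$ times in $\xi$ and $b$ times in $\phi$. It links a line of class $(a',b')$ on a torus with larger $t$ exactly $ab'$ times. A generic fibre of (9) has total class $(a_i,b_i)$ in the $i$-th layer. Hence

$$Q=\sum_ia_ib_i+2\sum_{i<j}a_ib_j.\tag{14}$$

This is twice the signed area enclosed by the coordinate axes and the lattice polygon traced by $(x,y)$. We have proved the following.

**Theorem 1.** *For every dielectric function and every path, formulas (5) and (9)–(11), with the $t_i$ minimizing $\sum e_i$, give a static solution. Its Hopf index is (14) and its energy is $\mathcal E=\sum e_i$.*

The case $N=1$ reproduces [2, 3]. If two consecutive vectors are not parallel, the direction of $B$ jumps across their interface, which then carries a sheet of the current $d\alpha$. Target space transformations do not change $B$, and conformal maps preserve the jump, so these solutions are not equivalent to the old ones. They are Hölder continuous with exponent $1/2$ at the sheets, and their energy density is continuous.

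**Two layers.** Take the path $(a,b),(m,m)$ with $a,m\ge1$, $b\ge0$ and $b\neq a$. Put $\ell=\sqrt{w_1(t_1)}$, so that $t_1=(\ell^2-a^2)/(b^2-a^2)$. Equation (12) becomes

$$\frac{a(a+\ell)}{2\ell t_1}=\frac m{1-t_1},\qquad\text{that is,}\qquad (a+2m)\ell^2-2am\,\ell-ab^2=0 .$$

There is exactly one positive root, which must therefore give the minimum. We find $Q=ab+2am+m^2$ and

$$\ell=\frac{am+\sqrt{a^2m^2+a(a+2m)b^2}}{a+2m},\qquad \mathcal E=(\ell+m)\sqrt{m+\frac{a(a+\ell)}{2\ell}}.\tag{15}$$

Some values of this formula are compared with (1) and (2) below.

| $Q$ | path | bound (2) | energy (15) | best of (1) |
|---|---|---|---|---|
| 5 | (1,2), (1,1) | 3.344 | 3.425 | 3.873 |
| 7 | (2,1), (1,1) | 4.304 | 4.404 | 5.292 |
| 10 | (1,2), (2,2) | 5.623 | 5.718 | 5.916 |
| 11 | (2,3), (1,1) | 6.040 | 6.098 | 8.124 |
| 13 | (3,2), (1,1) | 6.846 | 6.911 | 9.539 |

For $Q=5$ a generic fibre consists of two unknots, linked once, with self-linking numbers $2$ and $1$. This is the type of the link $\mathcal L^{1,1}_{1,2}$ found numerically in [7], where its energy is given as $3.451$.

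**The energy–charge inequality.** The theorem of Wang and Zhang [8, Theorem 1.1] states that every smooth one-form $A$ on the unit $S^3$ satisfies

$$\Big(\int|dA|^{3/2}\Big)^{4/3}\ge2(2\pi^2)^{1/3}\Big|\int A\wedge dA\Big| .$$

For $dA=F$ the last integral equals $Q$, and (6) gives (2). By approximation, (2) holds for all admissible fields.

For the upper bound we may take $Q>0$, since $b_i\to-b_i$ reverses the sign of $Q$. Let $k$ be the integer nearest to $\sqrt Q$. Then $Q=k^2\pm j$ with $0\le j\le k$, and $j=k$ occurs only with the plus sign. If $j=0$, the single layer $(k,k)$ attains (2). Otherwise we take the path

$$(j,\,j\pm1),\quad(k-j,\,k-j),\tag{16}$$

omitting the second vector if $j=k$. By (14), its Hopf index is $k^2\pm j=Q$.

The energy of this path is at most that of any field of the form (9). Choose $t_1=j/k$ and linear profiles $\tau_i$. Then $x'=k$ throughout, while $|y'|=k(j\pm1)/j$ in the first layer and $|y'|=k$ in the second. Therefore

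$$\int_0^1\big[(1-t)x'^2+ty'^2\big]dt=k^2+\frac{(j\pm1)^2-j^2}2=Q+\frac12 .$$

The integrand is not constant, so Jensen's inequality and (8) give $\mathcal E<(Q+\frac12)^{3/4}$.

**Theorem 2.** *For every dielectric function and every $Q\ne0$ there is a static solution in closed form, with at most two layers, that satisfies (3). In particular,*

$$|Q|\le I(Q)^{4/3}<|Q|+\tfrac12 .$$

*Consequently $I(Q)$ is strictly increasing in $|Q|$, and*

$$I(Q_1+Q_2)<I(Q_1)+I(Q_2)\qquad\text{for all }Q_1,Q_2\neq0 .$$

Only the last statement needs a further argument. The function $(u^{3/4}+v^{3/4})^{4/3}-u-v$ increases in each variable. At $u=v=1$ it equals $2^{4/3}-2>\frac12$. Hence

$$I(Q_1+Q_2)<\big(|Q_1|+|Q_2|+\tfrac12\big)^{3/4}<|Q_1|^{3/4}+|Q_2|^{3/4}\le I(Q_1)+I(Q_2).$$

The same chain shows that the solutions (16) themselves have too little energy to split into charged fragments.

**Ground states with toroidal symmetry.** Let $\nu$ be any admissible, toroidally symmetric field with $Q\ne0$. We do not assume that it has the form (9). We shall find a path with the same Hopf index and no greater energy. Write $\gamma(t)=(x(t),y(t))$, as in (8).

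*Step 1: the fibres.* Let $\mathcal R$ be the set of regular values $q\notin P$ whose fibre $\Gamma_q=\nu^{-1}(q)$ misses the circles $t=0,1$. By Sard's theorem, $\mathcal R$ has full measure. Each component of $\Gamma_q$ is an integral curve of $B$. By (8), it is a closed straight line on a torus $t=\mathrm{const}$.

Orient the components along $B$, and let them lie at $t_1\le\dots\le t_M$ with classes $(a_i,b_i)$. Components on the same torus have the same class. Define the step function

$$\gamma_q(t)=(x_q(t),y_q(t))=\Big(\sum_{t_i\le t}a_i,\ \sum_{t_i>t}b_i\Big).$$

Let $\langle\cdot\rangle$ denote the average over $q\in S^2$. The coarea formula gives

$$x'dt=\Big\langle\sum_ia_i\delta_{t_i}\Big\rangle,\qquad y'dt=-\Big\langle\sum_ib_i\delta_{t_i}\Big\rangle,\qquad\text{so}\qquad \gamma(t)=\langle\gamma_q(t)\rangle.\tag{17}$$

The fibres near $\Gamma_q$ have the same classes as $\Gamma_q$. Linking $\Gamma_q$ with one of them shows that its classes $(a_i,b_i)$ satisfy (14).

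*Step 2: a constraint from linking.* Let $\Gamma$ be a component of $\Gamma_{q'}$, of class $(a,b)$, on the torus $t$. For $q\in\mathcal R$ with $q\ne q'$,

$$\operatorname{lk}(\Gamma,\Gamma_q)=a\,y_q(t)+b\,x_q(t).$$

This number does not depend on $q$. Indeed, $\nu$ maps the boundary of a Seifert surface of $\Gamma$ to the single point $q'$, and the linking number is the degree of the resulting map to $S^2$. It therefore equals its own average over $q$, and (17) gives

$$a\,\big(y(t)-y_q(t)\big)+b\,\big(x(t)-x_q(t)\big)=0 .$$

Now fix $q$. Multiply by a test function of $t$, sum over the components of $\Gamma_{q'}$, and average over $q'$. Using (17) again, we obtain

$$\det\big(\gamma(t)-\gamma_q(t),\,\gamma'(t)\big)=0\quad\text{for almost every }t.\tag{18}$$

*Step 3: the curve $\gamma$ follows a lattice polygon.* Let $p_0,\dots,p_M$ be the successive partial sums defining $\gamma_q$, so that $p_i-p_{i-1}=(a_i,-b_i)$. The point $p_0$ lies on the $y$-axis and $p_M$ on the $x$-axis. Let $L_i$ be the line through $p_{i-1}$ and $p_i$. Near $t_i$ the curve $\gamma$ is smooth, and $\gamma'(t_i)$ is a nonzero multiple of $(a_i,-b_i)$. Hence (18) gives $\gamma(t_i)\in L_i$.

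Between $t_i$ and $t_{i+1}$ we have $\gamma_q=p_i$. There (18) says that the direction of $\gamma-p_i$ is locally constant wherever $\gamma\neq p_i$. Two cases arise.

- If $\gamma$ never equals $p_i$ on $[t_i,t_{i+1}]$, it stays on one ray from $p_i$, and $L_i=L_{i+1}$.
- Otherwise $\gamma$ lies on $L_i$ before its first visit to $p_i$, and on $L_{i+1}$ after its last visit. Between these visits we replace $\gamma$ by the constant $p_i$.

On $(0,t_1]$ we likewise replace $\gamma$ by $p_0$ up to its last visit to $p_0$, if there is one. We treat $[t_M,1)$ symmetrically. None of these changes increases the integral in (8).

The modified curve moves along $L_1,\dots,L_M$ in turn, and passes from one line to a different one only at the corresponding lattice point. Since $x(0)=0$, it starts at $p_0$ unless $L_1$ is vertical. Since $y(1)=0$, it ends at $p_M$ unless $L_M$ is horizontal.

*Step 4: the energy.* Merge consecutive vectors $(a_i,b_i)$ that belong to the same line. Then discard zero vectors, initial vectors with $a=0$, and final vectors with $b=0$. These operations preserve (14). Since $Q\neq0$, what remains is a path.

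The modified curve traverses each step of this path along a straight line, on successive intervals of $t$. The Hölder estimate (10) applies on each interval, whether or not the motion is monotone. Enlarging an interval lowers $e_i$, so we may enlarge the intervals until they fill $[0,1]$. Thus $\mathcal E[\nu]$ is at least the energy of the path.

Every $Q\ne0$ is realized by some path, and only finitely many paths lie below a given energy. This proves the following.

**Theorem 3.** *For every dielectric function and every $Q\neq0$, the energy attains its minimum among admissible toroidally symmetric fields of Hopf index $Q$. The minimum is attained by a solution of Theorem 1, and is the least energy of a path satisfying (14).*

Suppose that all vectors of a path are parallel, with sum $(m,n)$. Then $Q=mn$, and by (10) the energy is at least (1). For prime $Q\ge5$ the value (1) exceeds $(Q+\frac12)^{3/4}$. So in these sectors every minimizing path has non-parallel vectors, and the corresponding ground state carries a current sheet.

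**Solutions without toroidal symmetry.** The field $V_0=\partial_\xi+\partial_\phi$ generates the Hopf fibration $h:S^3\to S^2$. The solid torus $t\le u$ is the preimage of a round cap covering the fraction $u$ of the base. Isometries commuting with $V_0$ move this cap to any position. We use this freedom to place several tubes in a common background.

Fix integers $r\ge1$, $m\ge4r$ and $b_1,\dots,b_r\ge2$. For $p\ge1$ define $u_j(p)$ by

$$p\,u_j=\frac{1+\ell_j}{2\ell_j},\qquad \ell_j=\sqrt{1+(b_j^2-1)u_j}.\tag{19}$$

The left side increases with $u_j$, while the right side decreases from $1$. So there is a unique root, continuous in $p$, with $0<pu_j<1$. By the intermediate value theorem we can choose $p\in(m,m+r)$ such that

$$p\Big(1-\sum_ju_j\Big)=m .$$

Choose disjoint closed caps with area fractions $u_j$. This is possible because $u_j<1/m\le1/(4r)$, and doubling the radius of a cap multiplies its area by at most four. The caps can then be placed one after another, and their centres range over a nonempty open subset of $(S^2)^r$.

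Let $D$ be the complement of the caps. Take an orientation preserving diffeomorphism from $D$ onto a sphere with $r$ punctures. Near each boundary circle choose it to be rotationally symmetric and to multiply areas by $p/m$. By Moser's argument [14], it can be corrected away from the boundary so that it multiplies areas by $p/m$ everywhere. Compose it with the Lipschitz map $(z,\varphi)\mapsto(z,m\varphi)$ and call the result $G$.

On $h^{-1}(D)$ we put $\nu=G\circ h$, so that $B=pV_0/\pi$. In the tube over the $j$-th cap we put an isometric copy of the layer $(1,b_j)$ on $0\le t\le u_j$. We rotate it in the target so that its constant boundary value agrees with that of $G\circ h$.

Conditions (a) and (b) hold as before. By (10), on the inner side of the $j$-th interface we have $\pi|B|=(1+\ell_j)/(2\ell_ju_j)$. This equals $p$ by (19), so (c) holds and $\nu$ is a static solution.

A generic fibre consists of $m$ Hopf circles and one line of class $(1,b_j)$ in each tube. Components of two different fibres link once, except for the two lines in the $j$-th tube, which link $b_j$ times. Adding the linking numbers and the energies of the cells, we obtain

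$$Q=(m+r)^2+\sum_j(b_j-1),\qquad \mathcal E=\sqrt p\,\Big(m+\sum_j\ell_j\Big).\tag{20}$$

With $m=4r$, the $b_j$ can be chosen to give any $Q\ge26r^2$. A reflection gives the negative indices.

**Theorem 4.** *For every dielectric function, every $r\ge1$ and every $|Q|\ge26r^2$, there is a $2r$-parameter family of static solutions with Hopf index $Q$ and equal energy.*

The parameters are the positions of the tubes. They can be read off from the discontinuities of $B$, so target space symmetries do not remove them, and the conformal group removes at most ten. For $r\ge3$ none of the interfaces separates two others, as would happen for the orbits of a torus action. These solutions are therefore not conformal images of toroidally symmetric ones.

## 3. Conclusions

We have studied the AFZ model with a general dielectric function. The function enters the solutions only through the map $\chi$, and the energy only through the constant $s$.

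First, the exact solitons of [2, 3] are the one-step members of a family labelled by lattice paths. The Hopf index is twice the area under the path, and the interfaces are fixed by the algebraic equations (12). In every sector the family contains a ground state among toroidally symmetric fields.

Second, at most two layers are needed to come within $3/(8|Q|^{1/4})$ of the sharp topological bound, whereas the excess of (1) can be of order $|Q|$. Together with the theorem of Wang and Zhang, this determines $I(Q)^{4/3}$ to within $\frac12$ for all $Q$. It also shows that splitting into charged fragments always costs energy.

Third, the model has exact solutions made of many tubes whose relative positions are free.

We have not proved that the layered solitons are stable under non-symmetric perturbations, or that they are absolute minima when $|Q|$ is not a square. The numerical results of [7] indicate that they are not always absolute minima: the trefoil found there at $Q=5$ has energy $3.391$, about one percent below our link. By (3), any such gain is less than the fraction $3/(8|Q|)$ of the energy. The best constant in place of $\frac12$ in (3) remains to be found.
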